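# All polynomial jump-diffusions on the unit interval, and their structure on the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parametrize all polynomial jump-diffusions on $[0,1]$, with no assumption on the jumps. The generator is given by a Lévy–Khintchine formula in which the jump targets form the spectrum of an operator pencil, and the formula has a unique canonical form. On the simplex of any dimension, we deduce that the diffusion coefficient is almost everywhere of Wright–Fisher form and can be split off. The cone of generators, truncated at any degree, has a semidefinite description on the interval. In high degree it has none on the triangle or on any larger simplex. Finally, we show that the "Type 4" processes of Cuchiero, Larsson and Svaluto-Ferro exist, and we complete their classification of affine jump sizes in every dimension.

## 1. Introduction

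### 1.1 The problem and earlier results

Let $E=\Delta^d=\{x\in\mathbb R_+^d:\sum x_i=1\}$ with $d\ge2$, and identify $\Delta^2$ with $[0,1]$. Let $\mathrm{Pol}_n$ be the real polynomials on $E$ of degree at most $n$. Let $\mathcal K(E)$ be the cone of linear operators $\mathcal G$ on polynomials that preserve every $\mathrm{Pol}_n$, satisfy $\mathcal G1=0$, and obey the maximum principle
$$f\ge0\text{ on }E,\quad f(x)=0\quad\Longrightarrow\quad \mathcal Gf(x)\ge0. \tag{MP}$$
These are exactly the generators of polynomial jump-diffusions on $E$ [CLS, Theorem 2.3]. Such processes, introduced in [CKT], have explicit moments: $\mathbb E_xf(X_t)=e^{t\mathcal G}f(x)$.

By [CLS, Lemma 6.1], $\mathcal G\in\mathcal K(E)$ if and only if
$$\mathcal Gf(x)=\tfrac12\operatorname{tr}\big(a(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)+\int\big(f(x+\xi)-f(x)-\xi\cdot\nabla f(x)\big)\nu(x,d\xi)$$
for a measurable triplet $(a,b,\nu)$ with the following properties.

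- **(L1)** $a\succeq0$, $a\mathbf 1=0$ and $b\cdot\mathbf 1=0$. The positive measure $\nu(x,\cdot)$ lives on $(E-x)\setminus\{0\}$, and its second moment is bounded in $x$.
- **(L2)** On the face $\{x_i=0\}$ we have $a_{ii}=0$ and $b_i\ge\int\xi_i\,\nu(\cdot,d\xi)$.
- **(L3)** Entrywise, $b\in\mathrm{Pol}_1$ and $a+\int\xi\xi^\top\nu(\cdot,d\xi)\in\mathrm{Pol}_2$. For $|\mathbf k|\ge3$, $\int\xi^{\mathbf k}\nu(\cdot,d\xi)\in\mathrm{Pol}_{|\mathbf k|}$.

These conditions test a given triplet, as do the related criteria in [FL2, dDS]. They do not say which triplets exist. Explicit descriptions have been available for special classes.

* **No jumps** (Type 0). Filipović and Larsson [FL1] showed that $b$ is affine and inward pointing, and that
$$a(x)=\sum_{i<j}\alpha_{ij}x_ix_j(e_i-e_j)(e_i-e_j)^\top,\qquad \alpha_{ij}\ge0. \tag{1}$$
* **Jacobi polynomial eigenfunctions.** This case goes back to Bochner [Bo] and Gasper [Ga].
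* **Affine jump sizes.** Cuchiero, Larsson and Svaluto-Ferro [CLS] showed that on $[0,1]$ such a generator belongs to one of Types 0–4. They left open whether Type 4 occurs. On $\Delta^d$ they obtained Types 0–3 under an additional hypothesis, their Assumption A.

The authors of [CLS] describe a characterization of all polynomial jump-diffusions "on the simplex, or even the unit interval" as "out of reach". We give one on the interval and use it to study the simplex.

### 1.2 Results

Throughout, $H$ is a real separable Hilbert space, $H_{\mathbb C}$ is its complexification, and operators are bounded. Put $\rho(x)=\sqrt{x(1-x)}$. An *operator pencil* and a *vector pencil* are functions on $[0,1]$ of the form
$$Y(x)=(1-x)Y_0+xY_1+i\rho(x)S,\qquad w(x)=(1-x)w_0+xw_1+i\rho(x)\sigma .$$
Here $Y_0,Y_1$ are symmetric operators on $H$, $S$ is antisymmetric, and $w_0,w_1,\sigma\in H$. Thus $Y(x)$ is self-adjoint on $H_{\mathbb C}$. For a polynomial $f$, define the polynomial
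$$f[x,x,y]=\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2}.$$

**Theorem A (classification on the interval).**

1. *An operator $\mathcal G$ belongs to $\mathcal K([0,1])$ if and only if*
$$\mathcal Gf(x)=b(x)f'(x)+\big\langle f[x,x,Y(x)]\,w(x),\,w(x)\big\rangle \tag{2}$$
*for an affine function $b$ and pencils $Y,w$ on some $H$ such that*
$$0\preceq Y(x)\preceq I\ \ (0\le x\le1),\qquad \begin{pmatrix}b(0)&w_0^*\\ w_0&Y_0\end{pmatrix}\succeq0,\qquad \begin{pmatrix}-b(1)&w_1^*\\ w_1&I-Y_1\end{pmatrix}\succeq0. \tag{3}$$

2. *The spectral measure of $Y(x)$ at the vector $w(x)$ is*
$$K_x(dy)=a(x)\delta_x(dy)+(y-x)^2\nu(x,dy-x).$$
*Each $\mathcal G$ has an outer representation (defined in Section 2), which is unique up to orthogonal equivalence. It has the least possible dimension, namely $\sup_x\#\operatorname{supp}K_x$.*

3. *The solutions of (3) are exactly the following. Choose any isometry $V$ from $H$ into a real Hilbert space, orthogonal projections $Q,R$ on that space, vectors $u_0,u_1,\sigma\in H$, and numbers $\beta_0,\beta_1\ge0$. With $x=\sin^2(\theta/2)$, $0\le\theta\le\pi$, set*
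$$Y(x)=V^*e^{-i\theta Q}Re^{i\theta Q}V,\qquad w_0=Y_0^{1/2}u_0,\qquad w_1=(I-Y_1)^{1/2}u_1,$$
$$b(0)=\beta_0+\|u_0\|^2,\qquad b(1)=-\beta_1-\|u_1\|^2.$$

Every finite measure on $[0,1]$ is a spectral measure, so the content of the theorem lies in the dependence on $x$. If $S=0$ and $Y_0,Y_1$ commute, simultaneous diagonalization shows that the process jumps to random affine images of its state. All remaining processes arise by dropping these two restrictions.

**Theorem B (splitting on the simplex).** *Let $\mathcal G\in\mathcal K(\Delta^d)$ have triplet $(a,b,\nu)$. There is a unique $a^c$ of the form (1) such that $a=a^c$ Lebesgue almost everywhere. For $d=2$ the exceptional set is countable. Moreover $a\succeq a^c$ everywhere, and both $(a^c,0,0)$ and $(a-a^c,b,\nu)$ define elements of $\mathcal K(\Delta^d)$.*

Write $\mathcal K_n(E)$ for the set of restrictions of elements of $\mathcal K(E)$ to $\mathrm{Pol}_n$. It describes the possible dynamics of the moments up to order $n$. A *spectrahedral shadow* is a linear image of the solution set of finitely many linear matrix inequalities.

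**Theorem C (a dichotomy in the dimension).**

1. *For $n\ge2$, the cone $\mathcal K_n([0,1])$ is a spectrahedral shadow, described by matrices of size $O(n^2)$. Each of its elements is realized by (2)–(3) with $\dim H\le n^2/4+n$.*
2. *For $d\ge3$ and all large $n$, neither $\mathcal K_n(\Delta^d)$ nor its closure is a spectrahedral shadow.*

We do not parametrize all generators for $d\ge3$. Theorem C and Remark 5.1 show that the direct analogue of Theorem A is false there. For affine jump sizes, however, we finish the classification in all dimensions.

Call $(\alpha,\mu)$ a *Type 4 pair* if $\alpha\in\mathbb C\setminus\mathbb R$, $\mu$ is a nonzero positive measure on $[0,1]^2\setminus\{0\}$ with $\int|y|^2d\mu<\infty$, and
$$\int\big(y_2(1-\alpha)-y_1\alpha\big)^n\mu(dy)=0\qquad\text{for all }n\ge2. \tag{4}$$
This forces $\int y_1\,d\mu=\int y_2\,d\mu=\infty$; see Lemma 6.1. A triplet on $\Delta^d$ is of *Type 4* if $(a,b)$ is of Type 0 and
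$$\nu(x,B)=\frac{c\,x_ix_j}{|(1-\alpha)x_i-\alpha x_j|^2}\int\mathbf 1_{B\setminus\{0\}}\big((y_2x_j-y_1x_i)(e_i-e_j)\big)\mu(dy) \tag{5}$$
for a Type 4 pair, some $c>0$ and some $i\ne j$. We set $\nu(x,\cdot)=0$ when $x_ix_j=0$. For $d=2$ this is Type 4 of [CLS].

**Theorem D (affine jump sizes).**

1. *For non-real $\alpha$, a Type 4 pair $(\alpha,\mu)$ exists if and only if $|2\alpha-1|<1$.*
2. *Every Type 4 triplet defines an element of $\mathcal K(\Delta^d)$. Every element of $\mathcal K(\Delta^d)$ with affine jump sizes is of Type 4 or of one of Types 0–3 of [CLS, Section 6].*

**Method.** The main step is Proposition 2.2. It is an analogue, for families of measures, of the Helton–Vinnikov theorem [HV] and of Hanselka's extension [Ha]. It was suggested by the proof in [GKVW] of a Hermitian version of that theorem, which factors a Hermite matrix. We use a wandering subspace [Hal] in place of that factorization, which allows measures of arbitrary support.

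## 2. Realizing families of measures by pencils

For $z=e^{i\theta}$ put $x(z)=(2-z-z^{-1})/4=\sin^2(\theta/2)$. For $0\le\theta\le\pi$ we have $i\rho(x)=(z-z^{-1})/4$. Hence operator pencils are exactly the expressions
$$Y[z]=z^{-1}T^*+A+zT,$$
where $A=A^*$ and $T$ are operators on the real space $H$. Vector pencils are exactly the expressions $w[z]=\sum_{|k|\le1}z^k\hat w_k$ with $\hat w_k\in H$.

Square brackets will denote evaluation on the whole unit circle $\mathbb T$. Replacing $z$ by $\bar z$ conjugates $Y[z]$ and $w[z]$. In particular, an operator inequality between pencils holds on $[0,1]$ if and only if it holds on $\mathbb T$.

**Lemma 2.1.** *The function $\langle Y(x)^nw(x),w(x)\rangle$ is a polynomial in $x$ of degree at most $n+2$. If $w$ is constant, its degree is at most $n$.*

*Proof.* It is a Laurent polynomial in $z$ of at most that degree, with real coefficients. It is real on $\mathbb T$, so it is invariant under $z\mapsto z^{-1}$. It is therefore a polynomial in $z+z^{-1}$. ∎

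Let $F\subset\mathbb R^m$ be compact and let $r\in\{0,1\}$. A family $(K_x)_{x\in[0,1]}$ of finite positive measures on $F$ has *order $r$* if, for every real polynomial $f$, the function $x\mapsto\int f\,dK_x$ is a polynomial of degree at most $\deg f+2r$.

A *realization* of such a family consists of operator pencils $Y=(Y^1,\dots,Y^m)$ that commute with each other at each $x$, and a vector pencil $w$, constant if $r=0$, such that
$$\int f\,dK_x=\langle f(Y(x))w(x),w(x)\rangle\qquad\text{for all polynomials $f$ and all }x\in[0,1]. \tag{6}$$
Equivalently, $K_x$ is the joint spectral measure of $Y(x)$ at $w(x)$. The realization is *outer* if the functions $z^kf(Y[z])w[z]$ with $k\ge\deg f+r$ span a dense subspace of the Hardy space $H^2(\mathbb T;H_{\mathbb C})$.

**Proposition 2.2.** *Every family of order $r$ has an outer realization, unique up to orthogonal equivalence. This realization satisfies $p(Y(x))\succeq0$ for every polynomial $p\ge0$ on $F$. Its dimension is $\sup_x\#\operatorname{supp}K_x$, and no realization has smaller dimension.*

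*Proof.* **Existence.** The family is weakly continuous, so $\frac{d\theta}{2\pi}K_{x(z)}(dy)$ is a finite measure on $\mathbb T\times F$. In its $L^2$ space consider the functions $z^kf(y)$, with $k\in\mathbb Z$ and $f$ a real polynomial. The function $\int fg\,dK_{x(z)}$ is a real cosine polynomial of degree at most $\deg f+\deg g+2r$. Hence all inner products of these functions are real, and
$$\langle z^kf,z^lg\rangle=0\quad\text{if }|k-l|>\deg f+\deg g+2r. \tag{7}$$
Let $\mathcal L$ be their closed real span. By the Stone–Weierstrass theorem, its complexification is the whole $L^2$ space. Multiplication by $z$ is an orthogonal operator $U$ on $\mathcal L$. Multiplication by $y_j$ is a symmetric operator $M_j$. These operators all commute.

Define
$$\mathcal L_+=\overline{\operatorname{span}}_{\mathbb R}\{z^kf:\ k\ge\deg f+r\}.$$
This space is invariant under $U$ and under each $UM_j$. By (7),
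$$z^lg\perp\mathcal L_+\quad\text{if }l<-\deg g-r. \tag{8}$$
The spaces $U^k\mathcal L_+$, $k\in\mathbb Z$, decrease, and their union is dense in $\mathcal L$. Their intersection is zero, because by (8) it is orthogonal to every $z^lg$. With $H=\mathcal L_+\ominus U\mathcal L_+$ we therefore have
$$\mathcal L=\bigoplus_{k\in\mathbb Z}U^kH,\qquad \mathcal L_+=\bigoplus_{k\ge0}U^kH.$$

Let $h,h'\in H$. Since $M_jh\in U^{-1}\mathcal L_+$, we have $\langle M_jh,U^kh'\rangle=0$ for $k<-1$. Since $\langle M_jh,U^kh'\rangle=\langle U^{-k}h,M_jh'\rangle$, the same holds for $k>1$. Thus
$$M_jh=U^{-1}T_j^*h+A_jh+UT_jh,$$
where $A_j$ and $T_j$ are the compressions of $M_j$ and $U^{-1}M_j$ to $H$. The constant function $1$ lies in $U^{-r}\mathcal L_+$, and by (8) it is orthogonal to $U^{r+1}\mathcal L_+$. Hence $1=\sum_{|k|\le r}U^k\hat w_k$ with $\hat w_k\in H$.

Identify the complexification of $\mathcal L$ with $L^2(\mathbb T;H_{\mathbb C})$ by $U^kh\mapsto z^kh$. Then $M_j$ becomes multiplication by a pencil $Y^j[z]$, and $1$ becomes $w[z]$. The relations $M_iM_j=M_jM_i$ and $p(M)\succeq0$ give the same relations for $Y[z]$ almost everywhere, and then everywhere by continuity. As functions of $z$, both sides of (6) are continuous and have Fourier coefficients $\langle f(M)1,U^k1\rangle$. This proves (6). The realization is outer by the definition of $\mathcal L_+$.

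**Uniqueness.** By (6), the inner products of the functions $z^kf(Y)w$ depend only on $K$. For two outer realizations, the assignment $z^kf(Y)w\mapsto z^kf(Y')w'$ therefore extends to a unitary between the Hardy spaces. It commutes with $z$. Hence it maps the constants $H^2\ominus zH^2$ onto the constants and acts as a constant unitary. It preserves real coefficients, so it comes from an orthogonal map $H\to H'$. This map carries $Y$ to $Y'$ and $w$ to $w'$.

**Dimension.** In any realization, $f\mapsto f(Y(x))w(x)$ embeds $L^2(K_x)$ isometrically in $H_{\mathbb C}$. So $\dim H\ge\#\operatorname{supp}K_x$ for all $x$. In an outer realization, each constant $h\in H$ is an almost everywhere limit of linear combinations of the functions $z^kf(Y)w$. Applying this to a countable dense set of $h$ shows that the embedding is onto for almost every $x$. ∎

We also use the operator Fejér–Riesz theorem [Ro]. It says that an operator trigonometric polynomial $Z$ of degree at most one that is nonnegative on $\mathbb T$ factors as
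$$Z[z]=(C_0+zC_1)^*(C_0+zC_1), \tag{9}$$
with $C_0,C_1$ acting on the same complex Hilbert space. If $Z$ is a pencil, the $C_j$ can be taken to be real operators $H\to H\oplus H$. To see this, replace $C_j$ by the column $(\operatorname{Re}C_j,\operatorname{Im}C_j)$, with real and imaginary parts taken entrywise.

## 3. Proof of Theorem A

We use the following fact. For $Z\succeq0$ on $H$,
$$\begin{pmatrix}\beta&v^*\\ v&Z\end{pmatrix}\succeq0\iff v=Z^{1/2}u\text{ for some $u$ with }\|u\|^2\le\beta. \tag{10}$$
Indeed, the left side says that $\beta\ge0$ and $\langle v,h\rangle^2\le\beta\|Z^{1/2}h\|^2$ for all $h$, and the Riesz representation theorem applies.

**Sufficiency in part 1.** Assume (2) and (3). Clearly $\mathcal G1=0$. If $\deg f\le n$, then $f[x,x,y]$ has total degree at most $n-2$. Lemma 2.1 gives $\mathcal Gf\in\mathrm{Pol}_n$.

Let $f\ge0$ on $[0,1]$ with $f(x)=0$. If $0<x<1$, then $f'(x)=0$ and $f[x,x,\cdot]\ge0$ on $[0,1]$, so $\mathcal Gf(x)\ge0$.

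If $x=0$, write $f(y)=yg(y)$ with $g\ge0$. Then $yf[0,0,y]=g(y)-g(0)$. By (10), $w_0=Y_0^{1/2}u_0$ with $\|u_0\|^2\le b(0)$. Therefore
$$\mathcal Gf(0)=g(0)\big(b(0)-\|u_0\|^2\big)+\langle g(Y_0)u_0,u_0\rangle\ge0.$$
The case $x=1$ is symmetric.

**Necessity in part 1.** Let $\mathcal G\in\mathcal K([0,1])$ and put $b=\mathcal G(\mathrm{id})$. By (MP), the functional $f\mapsto\mathcal G\big((\cdot-x)^2f\big)(x)$ is positive. It is thus integration against a finite positive measure $K_x$ on $[0,1]$. The identity
$$\int f\,dK_x=\mathcal G(y^2f)(x)-2x\,\mathcal G(yf)(x)+x^2\mathcal Gf(x)$$
shows that this family has order 1. Applying $\mathcal G$ to
$$f(y)=f(x)+f'(x)(y-x)+(y-x)^2f[x,x,y]$$
gives $\mathcal Gf(x)=b(x)f'(x)+\int f[x,x,y]K_x(dy)$. Proposition 2.2 now yields (2), with $0\preceq Y\preceq I$.

For a real polynomial $p$, apply (MP) at $0$ to $f(y)=y(1+yp(y))^2$. Here $f'(0)=1$ and $f[0,0,y]=2p(y)+yp(y)^2$. We obtain
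$$b(0)+2\langle w_0,h\rangle+\langle Y_0h,h\rangle\ge0\qquad\text{for }h=p(Y_0)w_0.$$
The inequality extends to the closure of these vectors. That closure reduces $Y_0$ and contains $w_0$. Adding a vector $h'$ orthogonal to it adds $\langle Y_0h',h'\rangle\ge0$ to the left side. So the inequality holds for all $h\in H$, which is the first block inequality in (3). The second follows in the same way from $f(y)=(1-y)(1+(1-y)p(y))^2$.

**Part 2.** Inserting $(\cdot-x)^2f$ into the Lévy form of $\mathcal G$ gives the stated formula for $K_x$. Inserting it into (2) shows that every representation of $\mathcal G$ is a realization of $(K_x)$. Now apply Proposition 2.2.

**Part 3.** Since $e^{i\theta Q}=I-Q+zQ$, the displayed $Y$ is a pencil with $0\preceq Y\preceq I$.

Conversely, factor $Y=C^*C$ and $I-Y=D^*D$ as in (9), with real coefficients. The column $(C[z],D[z])=V_0+zV_1$ is an isometry for every $z\in\mathbb T$. Hence $V_0^*V_1=0$, and $V=V_0+V_1$ is an isometry. Let $Q$ project onto the closure of the range of $V_1$, and let $R$ project onto the first component of the column. Then $e^{i\theta Q}V=V_0+zV_1$, which gives the formula for $Y$. The remaining formulas are (10). ∎

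**Examples.**

* The choice $H=\mathbb R$, $Y(x)=x$, $w(x)=i\sigma\rho(x)$ gives the Jacobi diffusions.
* Example 5.7 of [CLS] is not a countable sum of generators of Types 0–4. It is given by $b(x)=1-2x$, $w=e_1/\sqrt2$ and
$$Y(x)=\begin{pmatrix}(1-x)/2&-i\rho(x)/\sqrt2\\ i\rho(x)/\sqrt2&x\end{pmatrix}.$$
* For $0<c<1$, take $b=0$, $w=i\rho\,e_1$ and $Y(x)=\begin{pmatrix}x&ic\rho\\-ic\rho&1-x\end{pmatrix}$. The resulting martingale jumps from $x\in(0,1)$ to the two points $\frac12\pm\frac12\sqrt{1-4(1-c^2)x(1-x)}$.

The case $r=0$ of Proposition 2.2 settles the discrete-time problem and identifies the possible spectra.

**Corollary 3.1.** *A Markov kernel $P$ on $[0,1]$ preserves every $\mathrm{Pol}_n$ if and only if*
$$Pf(x)=\langle f(Y(x))v,v\rangle$$
*for a pencil $0\preceq Y\preceq I$ and a unit vector $v\in H$. Let $\lambda_n$ be the eigenvalue of $P$ on $\mathrm{Pol}_n/\mathrm{Pol}_{n-1}$. The sequences that occur are exactly $\lambda_n=\langle\Theta^nv,v\rangle$, where $v\in H$ is a unit vector and $\Theta$ is an operator on $H$ whose numerical radius on $H_{\mathbb C}$ is at most $1$.*

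*Proof.* The first statement follows from Lemma 2.1 and Proposition 2.2. Comparing coefficients of $z^n$ gives $\lambda_n=\langle\Theta^nv,v\rangle$ with $\Theta=-4T$. For all $z\in\mathbb T$,
$$\tfrac12(z\Theta+\bar z\Theta^*)=Y[-z]-Y[z]\preceq I,$$
which is the bound on the numerical radius. Conversely, given $\Theta$, take $Y[z]=\frac12I-\frac14(z\Theta+\bar z\Theta^*)$. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $Y$ be a pencil with $0\preceq Y\preceq I$, and put $H'=\ker Y_0\cap\ker(I-Y_1)\cap\ker S$. Then $\ker(Y(s)-s)\supseteq H'_{\mathbb C}$ for all $s\in[0,1]$, with equality outside a countable set.*

*Proof.* The inclusion is clear. Put $B=I-Y_1\succeq0$. For $0<s<1$ and $t=\sqrt{s/(1-s)}$,
$$\frac{s-Y(s)}{\rho(s)}=tB-t^{-1}Y_0-iS=:M(t).$$
Suppose $M(t)h=0$ and $M(t')h'=0$ with $t\ne t'$. Since these operators are self-adjoint,
$$0=\langle(M(t)-M(t'))h,h'\rangle=(t-t')\Big(\langle Bh,h'\rangle+\frac{\langle Y_0h,h'\rangle}{tt'}\Big).$$
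So the subspaces $\{(B^{1/2}h,\,t^{-1}Y_0^{1/2}h):h\in\ker M(t)\}$ of $H_{\mathbb C}\oplus H_{\mathbb C}$ are mutually orthogonal. By separability, all but countably many are zero. For such $t$, any $h\in\ker M(t)$ satisfies $Bh=Y_0h=0$, and hence $Sh=0$. ∎

Fix $u\in\mathbb R^d$ and put $\psi(x)=u^\top a(x)u$. Consider the measures on $\Delta^d$ given by
$$K_x(dy)=\psi(x)\delta_x(dy)+\big(u\cdot(y-x)\big)^2\nu(x,dy-x).$$
For each polynomial $f$, the integral $\int f\,dK_x=\mathcal G\big((u\cdot(\cdot-x))^2f\big)(x)$ is a polynomial in $x$ of degree at most $\deg f+2$. Also
$$\psi(x)=K_x(\{x\})=\inf_n\int\big(1-\tfrac12|y-x|^2\big)^nK_x(dy),$$
so $\psi$ is bounded and upper semicontinuous.

**Step 1: segments through a vertex.** Fix $i$ and a point $p\in\Delta^d$ with $p_i=0$. Let $x(s)=(1-s)p+se_i$. We claim that $\psi(x(s))$ agrees with a polynomial of degree at most two outside a countable set.

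The family $(K_{x(s)})_s$ has order 1. Proposition 2.2 realizes it by a vector pencil $w$ and commuting pencils $Y^j\succeq0$ with $\sum_jY^j=I$. Apply Lemma 4.1 to $Y^i$. It gives a closed subspace $H'$ and a co-countable set $D\subset(0,1)$ such that $\ker(Y^i(s)-s)=H'_{\mathbb C}$ for $s\in D$.

By commutativity, $H'_{\mathbb C}$ is invariant under $Y^j(s)$ for $s\in D$. It is therefore invariant under the three coefficients $Y^j_0,Y^j_1,S^j$. On this subspace, for $j\ne i$,
$$0\preceq Y^j(s)\preceq I-Y^i(s)=(1-s)I.$$
Setting $s=1$ gives $Y_1^j=0$ on $H'$. Dividing by $\rho(s)$ and letting $s\to1$ then gives $S^j=0$ on $H'$. Thus $Y^j(s)-x_j(s)=(1-s)(Y_0^j-p_j)$ on $H'_{\mathbb C}$.

For $s\in D$, the joint eigenspace of $Y(s)$ for the eigenvalue $x(s)$ is consequently the complexification of
$$H'\cap\bigcap_{j\neq i}\ker(Y_0^j-p_j).$$
This space does not depend on $s$. If $\Pi$ is the projection onto it, then $\psi(x(s))=\|\Pi w(s)\|^2$ for $s\in D$. Lemma 2.1 proves the claim.

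**Step 2: the whole simplex.** For $t\in(0,\infty)^d$ write $|t|_1=\sum t_j$, and put $\Psi(t)=|t|_1^2\,\psi(t/|t|_1)$. If only $t_i$ varies, then $t/|t|_1$ moves along a segment as in Step 1, with $s=t_i/|t|_1$. So on each such line, $\Psi$ agrees almost everywhere with a polynomial of degree at most two in $t_i$.

The function $\Psi$ is Borel and locally bounded. By Fubini's theorem, $\partial_i^3\Psi=0$ as a distribution, for every $i$. All derivatives of order greater than $2d$ therefore vanish, and $\Psi$ equals a polynomial almost everywhere. By homogeneity this polynomial is a quadratic form, and it equals $\psi$ almost everywhere on $\Delta^d$.

Polarizing in $u$, we get a symmetric matrix $a^c$ of quadratic forms with $a=a^c$ almost everywhere. It is clearly unique. For $d=2$, Step 1 shows that the exceptional set is countable.

**Step 3: the form of $a^c$.** The set $\{a=a^c\}$ is dense. By continuity, $a^c\succeq0$ and $a^c\mathbf 1=0$. Upper semicontinuity of $u^\top au$ gives $a\succeq a^c$ everywhere.

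By (L2), $a^c_{ii}$ vanishes on $\{x_i=0\}$, and hence so does the whole $i$th row of $a^c$. Thus $a^c_{ij}=-\alpha_{ij}x_ix_j$ for $i\ne j$. The row sums determine the diagonal, and positivity on the edges gives $\alpha_{ij}\ge0$. This is (1). Both triplets in the theorem now satisfy (L1)–(L3). ∎

The exceptional set can be infinite even for $d=2$ [CLS, Example 5.5].

The theorem does not follow from (L3) alone. On $\mathbb R$, take $b=0$, $a(x)=1/(1+x^2)$, and jumps of sizes $\pm\sqrt{1+x^2}$, each at rate $x^2/(2(1+x^2)^2)$. This triplet satisfies (L3), but $a$ is not almost everywhere a polynomial.

## 5. Proof of Theorem C

**Part 1.** Put $\ell=\lfloor n/2\rfloor-1$, so that $n-2\le2\ell+1$. By (2), the restriction of $\mathcal G$ to $\mathrm{Pol}_n$ is a linear function of $b$ and of the polynomials $m_j=\langle Y^jw,w\rangle$, $j\le2\ell+1$. We describe these data by a Gram matrix argument.

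Let $\mathcal I=\{(j,k):0\le j\le\ell,\ |k|\le j+1\}$. It has $(\ell+1)(\ell+3)\le n^2/4+n$ elements. Let $\varepsilon_{jk}$ be the standard basis of $\mathbb R^{\mathcal I}$, and put $\varepsilon_j[z]=\sum_kz^k\varepsilon_{jk}$.

Consider the following system. Its unknowns are an affine function $b$, a real symmetric matrix $\Gamma$, and a pencil $Z$ on $\mathbb R^{\mathcal I}$:
$$0\preceq Z[z]\preceq\Gamma,\qquad Z[z]\varepsilon_j[z]=\Gamma\varepsilon_{j+1}[z]\qquad(z\in\mathbb T,\ 0\le j<\ell),$$
$$\begin{pmatrix}b(0)&(\Gamma\varepsilon_0[1])^\top\\ \Gamma\varepsilon_0[1]&Z[1]\end{pmatrix}\succeq0,\qquad\begin{pmatrix}-b(1)&(\Gamma\varepsilon_0[-1])^\top\\ \Gamma\varepsilon_0[-1]&\Gamma-Z[-1]\end{pmatrix}\succeq0.$$
We claim that the possible data $(b,m_0,\dots,m_{2\ell+1})$ are exactly those obtained from its solutions by
$$m_{2j}=\langle\Gamma\varepsilon_j,\varepsilon_j\rangle,\qquad m_{2j+1}=\langle Z\varepsilon_j,\varepsilon_j\rangle\qquad(0\le j\le\ell). \tag{11}$$

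Given $(b,Y,w)$ satisfying (3), let $J:\mathbb R^{\mathcal I}\to H$ send $\varepsilon_{jk}$ to the coefficient of $z^k$ in $Y[z]^jw[z]$. Then $\Gamma=J^*J$ and $Z=J^*YJ$ solve the system and satisfy (11).

Conversely, take a solution. Factor $\Gamma=J^*J$ with $J$ mapping onto $H=\mathbb R^{\operatorname{rank}\Gamma}$. The inequalities $0\preceq Z\preceq\Gamma$ show that $Z=J^*YJ$ for a pencil $0\preceq Y\preceq I$ on $H$. Put $w=J\varepsilon_0$. Since $J$ is onto, (3) holds. Since $J^*$ is injective, $YJ\varepsilon_j=J\varepsilon_{j+1}$ for $j<\ell$. Hence $Y^jw=J\varepsilon_j$ for $j\le\ell$, and (11) holds. This proves the claim and the dimension bound.

Finally, by (9), a matrix pencil is nonnegative on $\mathbb T$ if and only if it equals
$$W_{00}+W_{11}+zW_{01}+z^{-1}W_{10}$$
for a real positive semidefinite block matrix $(W_{ij})_{i,j\in\{0,1\}}$. So the system reduces to linear equations and four matrix inequalities of size $O(n^2)$.

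**Part 2.** Scheiderer [Sch] proved that every semialgebraic set of dimension at least two has a polynomial image whose closed convex hull is not a spectrahedral shadow. Apply this to $\Delta^d$, and let $N\ge1$ bound the degree of the polynomial map.

Let $\mathcal P_N$ be the cone of elements of $\mathrm{Pol}_N$ that are nonnegative on $\Delta^d$. The convex hull above is a linear image of an affine section of the dual cone of $\mathcal P_N$. Spectrahedral shadows are closed under duality, linear images and preimages, and affine sections. Hence $\mathcal P_N$ is not a spectrahedral shadow.

Let $\Lambda=\Delta^d\cap N^{-1}\mathbb Z^d$, and fix $o\in\Delta^d\setminus\Lambda$. We show that every $q\in\mathcal P_N$ occurs as the rate of jumping to $o$.

Lagrange interpolation on $\Lambda$ gives real numbers $c_v$ with $f(o)=\sum_{v\in\Lambda}c_vf(v)$ for all $f\in\mathrm{Pol}_N$. Let $\pi_v(x)$ be the probability that $N$ independent samples from the distribution $\frac12(x+\mathbf 1/d)$ have empirical distribution $v$. Each $\pi_v$ is strictly positive on $\Delta^d$. The operator $f\mapsto\sum_v\pi_vf(v)$ preserves every $\mathrm{Pol}_k$, by the formula for multinomial factorial moments.

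Given $q\in\mathcal P_N$, choose $C>0$ with $C\pi_v\ge c_vq$ for all $v$, and put
$$\mathcal G_qf(x)=C\sum_v\pi_v(x)\big(f(v)-f(x)\big)+q(x)\Big(f(o)-\sum_vc_vf(v)\Big).$$
The last term vanishes when $\deg f\le N$, and it always has degree at most $N$. So $\mathcal G_q$ preserves every $\mathrm{Pol}_k$. It describes jumps to $v$ at rate $C\pi_v-c_vq\ge0$ and to $o$ at rate $q$. Hence $\mathcal G_q\in\mathcal K(\Delta^d)$.

Choose a polynomial $g$ that vanishes on $\Lambda$ and has $g(o)=1$. Let $n\ge2\deg g+2$, and let $\mathcal C$ be $\mathcal K_n(\Delta^d)$ or its closure. Then
$$\mathcal P_N=\Big\{q\in\mathrm{Pol}_N:\ \exists\,\mathcal G\in\mathcal C\text{ with }\mathcal G\big(|\cdot-x|^2g^2\big)(x)=|o-x|^2q(x)\text{ for all }x\Big\}.$$
The inclusion $\subseteq$ is witnessed by $\mathcal G_q$, and $\supseteq$ follows from (MP). The equation is linear in $(\mathcal G,q)$. If $\mathcal C$ were a spectrahedral shadow, $\mathcal P_N$ would therefore be one too. ∎

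**Remark 5.1.** The argument also excludes infinite-dimensional formulas like (2) when $d\ge3$. Suppose that for every $\mathcal G\in\mathcal K(\Delta^d)$ one could write
$$\mathcal G(|\cdot-x|^2f)(x)=\langle f(Y(x))w(x),w(x)\rangle,$$
where $w$ and the commuting self-adjoint operators $Y^1,\dots,Y^d$ are polynomials in $\sqrt{x_1},\dots,\sqrt{x_d}$ of degree bounded independently of $\mathcal G$. Take $\mathcal G=\mathcal G_q$ and $f=g^2$. It would follow that $q\in\mathcal P_N$ if and only if $|o-x|^2q(x)$ is, on $\Delta^d$, a sum of squares of polynomials of bounded degree in the $\sqrt{x_i}$. This is a semidefinite description of $\mathcal P_N$, a contradiction.

## 6. Proof of Theorem D

The next lemma is essentially contained in the proof of [CLS, Theorem 4.3]. We give a short proof.

**Lemma 6.1.** *Let $W\subset\mathbb C$ be a closed wedge with vertex $0$ and opening $\vartheta\in(0,\pi)$. Let $m\neq0$ be a positive measure on a bounded subset of $W\setminus\{0\}$. Assume $\int|z|^2dm<\infty$ and $\int z^n\,dm=0$ for all $n\ge3$. Then $\int z^2\,dm=0$ and $\vartheta>\pi/2$. Moreover, the distance to each of the two lines bounding $W$ has infinite integral.*

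*Proof.* Rotate so that $W=\{0\le\arg z\le\vartheta\}$. For $z\in W$ and $\epsilon>0$ we have $|z+\epsilon|\ge(|z|+\epsilon)\cos(\vartheta/2)$.

By Runge's theorem, $1/(z+\epsilon)$ is a uniform limit of polynomials on each bounded part of $W$. Hence $\int z^3/(z+\epsilon)\,dm=0$. Dominated convergence as $\epsilon\to0$ gives $\int z^2dm=0$.

If $\vartheta\le\pi/2$, then $\operatorname{Im}z^2\ge0$ on $W$, so $z^2$ is real almost everywhere. This gives $\int z^4dm>0$, a contradiction.

Runge's theorem now also gives $\int z^2/(z+\epsilon)\,dm=0$. The imaginary part of this identity is
$$\int\operatorname{Im}z\,\Big(1-\frac{\epsilon^2}{|z+\epsilon|^2}\Big)dm=0.$$
If $\operatorname{Im}z$ were integrable, dominated convergence would give $\int\operatorname{Im}z\,dm=0$. Then $m$ would live on $(0,\infty)$, contradicting $\int z^2dm=0$. The other line is treated by reflection. ∎

**Part 1.** The real-linear bijection $(y_1,y_2)\mapsto y_2(1-\alpha)-y_1\alpha$ maps the positive quadrant onto a wedge. Its opening $\vartheta$ is the angle subtended by $[0,1]$ at $\alpha$. By Thales' theorem, $\vartheta>\pi/2$ if and only if $|2\alpha-1|<1$. So Lemma 6.1 gives necessity.

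Suppose $\vartheta>\pi/2$, and put $\kappa=\pi/\vartheta\in(1,2)$. Define a positive measure $m$ on the boundary of the sector $\{re^{i\varphi}:0<r<1,\ 0<\varphi<\vartheta\}$ by
$$m=\begin{cases}(r^{-\kappa-1}-r^{\kappa-1})\,dr&\text{on each of the two radii},\\ 2\sin(\kappa\varphi)\,d\varphi&\text{on the arc}.\end{cases}$$
Up to a constant, its density is the inward normal derivative of the harmonic function $(r^{-\kappa}-r^\kappa)\sin\kappa\varphi$.

Since $\kappa<2$, we have $\int|z|^2dm<\infty$. For $n\ge2$, the two radii contribute
$$(1+e^{in\vartheta})\Big(\frac1{n-\kappa}-\frac1{n+\kappa}\Big)=\frac{2\kappa(1+e^{in\vartheta})}{n^2-\kappa^2}$$
to $\int z^ndm$. The arc contributes
$$2\int_0^\vartheta e^{in\varphi}\sin(\kappa\varphi)\,d\varphi=\frac{2\kappa(1+e^{in\vartheta})}{\kappa^2-n^2}.$$
The sum is zero. Rotate and shrink the sector so that it lies in the image of $[0,1]^2$. The moments still vanish, and pulling the measure back gives (4).

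**Part 2: Type 4 triplets are admissible.** By (4), for $n\ge2$ the real binary form $\int(y_2x_j-y_1x_i)^nd\mu$ vanishes at $(x_i,x_j)=(\alpha,1-\alpha)$. It is therefore divisible by $|(1-\alpha)x_i-\alpha x_j|^2$. So all moments of order $n\ge2$ of the kernel (5) lie in $\mathrm{Pol}_n$. Also $\int\xi_k\,\nu(x,d\xi)=0$ whenever $x_k=0$.

Thus, for $\nu$ as in (5), the triplet $(a,b,\nu)$ satisfies (L1)–(L3) if and only if $(a,b,0)$ does. The latter means that $(a,b)$ is of Type 0.

**Part 2: completeness.** Let $\mathcal G\in\mathcal K(\Delta^d)$ have affine jump sizes. We may assume $\nu\ne0$. In the normalization made at the start of the proof of [CLS, Theorem 6.3], this means
$$\nu(x,B)=\lambda(x)\int\mathbf 1_{B\setminus\{0\}}(Lx)\,\mu(dL).$$
Here $\lambda\ge0$, and $\mu$ is a measure with $\int|L|^2d\mu<\infty$ on the matrices $L$ satisfying $(I+L)\Delta^d\subset\Delta^d$. Such matrices have nonnegative off-diagonal entries and zero column sums. In particular, a nonzero column has a negative diagonal entry.

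Assumption A of [CLS] requires $\lambda(x)(Lx)_k^3\in\mathrm{Pol}_3$ for all $k$ and all $L\in\operatorname{supp}\mu$. Under it, $\mathcal G$ is of one of Types 0–3 by [CLS, Theorem 6.3]. It remains to show that either Assumption A holds or $\nu$ has the form (5).

The quartic form $P(x)=\int|Lx|^4d\mu$ has as its real zero set the proper subspace
$$Z=\bigcap_{L\in\operatorname{supp}\mu}\ker L.$$
By (L3), $\lambda P$ agrees on $\Delta^d$ with a nonzero quartic form. Hence $\lambda=p/q$ on $\Delta^d\setminus Z$, for coprime real forms $p,q$ of equal degree with $q\mid P$. By (L3) and coprimality,
$$q\ \text{ divides }\int(Lx)_k^n\,\mu(dL)\qquad\text{for all $k$ and all }n\ge3. \tag{12}$$
Since $\int L_{kk}^3d\mu<0$ for some $k$, we have $\deg q\le3$. If $q$ is constant, Assumption A holds. So assume that $q$ is not constant.

*Case 1: $Z$ is a hyperplane $\{l=0\}$.* Then $Lx=l(x)h_L$ for vectors $h_L$, and we may take $q=l^e$ with $e\le3$. By the sign pattern of $L$, no two nonzero columns can be positive multiples of each other. So $l$ is proportional to $x_i$, or to $x_j-cx_i$ with $c>0$. In both cases $\mathbb R_+^d\cap Z$ has nonempty interior in $Z$.

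If $e=3$, boundedness of the second moment of $\nu$ makes $p/l$ bounded on $\Delta^d\setminus Z$. This forces $l\mid p$, contradicting coprimality. So $e\le2$. Then $\lambda(x)(Lx)_k^3=p(x)\,l(x)^{3-e}(h_L)_k^3$ on all of $\Delta^d$, and Assumption A holds.

*Case 2: $Z$ has codimension at least two.* The form $q$ has no zero on the connected set $\mathbb R^d\setminus Z$. Its degree is therefore even, so $\deg q=2$.

Take any $i\ne j$ such that $e_i,e_j$ are linearly independent modulo $Z$. Then $q$ is definite on their span. So $q(\zeta e_i+e_j)=0$ for some $\zeta\in\mathbb C$ with argument $\varphi\in(0,\pi)$. By (12), the functions
$$z_k(L)=\zeta L_{ki}+L_{kj}$$
satisfy $\int z_k^n\,d\mu=0$ for all $n\ge3$.

The function $z_i$ is not almost everywhere zero. It takes values in the wedge spanned by $-\zeta$ and $1$, whose opening is $\pi-\varphi$. Lemma 6.1 gives $\varphi<\pi/2$.

For $k\notin\{i,j\}$, the function $z_k$ takes values in the wedge spanned by $\zeta$ and $1$, whose opening is $\varphi<\pi/2$. Lemma 6.1 forces $z_k=0$ almost everywhere. Thus, for all $L\in\operatorname{supp}\mu$,
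$$\text{columns $i$ and $j$ of $L$ vanish outside rows $i$ and $j$.} \tag{13}$$

Suppose that $e_k\notin Z$ for a third index $k$. Then $L_{kk}<0$ for some $L\in\operatorname{supp}\mu$, while $L_{ki}=0$. So $e_i,e_k$ are also independent modulo $Z$. Applying (13) to both pairs shows that column $i$ vanishes outside row $i$. It is then zero, because its sum is zero. This contradicts $e_i\notin Z$.

Hence all other columns vanish, and
$$Lx=(y_2x_j-y_1x_i)(e_i-e_j),\qquad y_1=L_{ji},\quad y_2=L_{ij}.$$
Put $\alpha=\zeta/(1+\zeta)$. Then $z_i=(1+\zeta)\big(y_2(1-\alpha)-y_1\alpha\big)$. Lemma 6.1 gives (4), and it gives $\int y_1d\mu=\int y_2d\mu=\infty$.

Since $q\mid P$, the form $q$ depends only on $x_i,x_j$. It is thus a multiple of $|(1-\alpha)x_i-\alpha x_j|^2$. The first moments in (L2) are finite, so $p$ must vanish on $\{x_i=0<x_j\}$ and on $\{x_j=0<x_i\}$. Hence $p$ is a multiple of $x_ix_j$. This is (5). ∎
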